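\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathscr A}
\newcommand{\Sup}{\mathscr Z}
\newcommand{\T}{\mathtt T}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\z}{\mathsf z}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Optimal Garnir presentations]{Optimal Garnir presentations of graded Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

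\begin{abstract}
The Kleshchev--Mathas--Ram presentation of a graded Specht module has one Garnir relation for every pair of vertically adjacent nodes. We prove that over a field {\em three} explicit relations for each pair of adjacent rows are enough, however long the rows are. For two-row shapes we find all sets of Garnir relations which define the Specht module, over any commutative ring. For Hecke algebras and partitions with $g$ rows, the number of Garnir relations needed in the worst case is exactly $g-1$, $g$ or $3(g-1)$, depending on the parameter and the characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Cyclotomic Hecke algebras are isomorphic to quotients of the Khovanov--Lauda--Rouquier (KLR) algebras $R_\alpha$ of \cite{KL,R}, see \cite{BK}, and their Specht modules $S^\mu$ are graded \cite{BKW}. Kleshchev, Mathas and Ram \cite{KMR} presented $S^\mu$ as an $R_\alpha$-module with one generator, subject to highest weight relations and to a homogeneous {\em Garnir relation} for each node of $\mu$ that has a node below it. Muth \cite{Mu} extended this theorem to skew shapes. Two adjacent rows of lengths $\mu_a\geq\mu_{a+1}$ thus contribute $\mu_{a+1}$ Garnir relations, and these are the relations that take work to check when one constructs a homomorphism out of $S^\mu$.

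This paper shows that almost all of them are redundant. Let $e$ be the quantum characteristic, let $p$ be the characteristic of the ground field, and let $P^-<P$ be the last two terms of the sequence $1,e,ep,ep^2,\dots$ which do not exceed $\mu_{a+1}$. Then in row $a$ it suffices to impose the relations in the columns
$$
P,\qquad P^-,\qquad (\mu_a+1)\bmod P,
$$
as far as these exist. See Theorem~\ref{TThree}, which also covers skew shapes. Often fewer will do: for $\mu=(1000,1000)$ and $e=p=2$, the relations in columns $489$ and $512$ imply the other $998$.

For two rows we give a complete answer. Theorem~\ref{TCriterion} says that a set of Garnir relations defines $S^\mu$ over a commutative ring if and only if it meets each member of an explicit list of sets of columns. Over a field this determines the least number of relations exactly. Over $\Z$ no bound independent of the row lengths is possible, and the worst case is governed by the prime counting function (Corollary~\ref{CIntegers}).

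For any number of rows the same criterion, applied to each pair of rows, is sufficient. One would like it to be necessary as well, but this is false, already for $\mu=(2,2,1)$ and $e=2$: a relation between two rows can follow from relations that involve a third. We use this to show that in characteristic zero every partition with $g$ rows needs either $g-1$ or $g$ relations. For Hecke algebras in positive characteristic, on the other hand, the bound $3(g-1)$ is attained for every $g$; see Theorem~\ref{TManyRows}. We do not classify the defining sets for partitions with three or more rows, and we do not find the least number of relations for every such partition.

Smaller presentations of ungraded Specht modules for symmetric groups in characteristic zero were found in \cite{BF,FHW,MMS}. That semisimple situation corresponds to $e=0$, where one relation per pair of rows suffices and we claim nothing new; the module of relations for $e=0$ is studied in \cite{Q1}. In the modular case the closest result we know is the kernel intersection theorem \cite{Ja,DJ}. By a familiar application of Lucas' theorem, only the maps which move $1,e,ep,ep^2,\dots$ entries are needed there, which gives a logarithmic number of conditions for each pair of rows. We obtain a constant because Garnir relations propagate along a row in both directions.

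Section~\ref{SComb} contains the combinatorics of digits, and section~\ref{SKLR} recalls the presentation of \cite{KMR}. In section~\ref{STensor} we move to tensor space. There we use a summation identity familiar from the theory of inclusion matrices \cite{W}, and the usual Temperley--Lieb induction by caps, to reduce the two-row problem to the description of certain invariant functionals. These are found in section~\ref{SFunc}. For symmetric groups, the equations they satisfy were solved by Donkin and Geranios \cite{DG} and by Jolliffe \cite{Jo}; the term ``pointed'' is theirs.

When $p$ is a proper divisor of $e$ there is no Hecke algebra. Section~\ref{SSub} deals with this case by means of Maksimau's subdivision theorem \cite{Mak}, whose effect on permutation and Specht modules was studied by Qin \cite{Q2}. The main theorems are in section~\ref{SMain}, and the final section~\ref{SMany} treats partitions with many rows.

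\section{Combinatorics}\label{SComb}

\subsection{Digits}
Let $e\in\{0,2,3,\dots\}$ and let $p$ be $0$ or a prime. The {\em place values} are
$$
P_0=1,\qquad P_k=ep^{k-1}\quad(k\geq1).
$$
If $e$ or $p$ is $0$ then, in this formula only, we replace it by an integer larger than the number $d$ of nodes of the diagram under discussion. Every integer $t\geq0$ has {\em digits} $t_k$, given by $t=\sum_kt_kP_k$ and $0\leq t_k<P_{k+1}/P_k$. Write $s\preceq t$ if $s_k\leq t_k$ for all $k$. For $t>0$ let $\nu(t)$ be the largest $k$ with $P_k\mid t$. Intervals are always intervals of integers.

We say that $(e,p)$ is of {\em Hecke type} unless $e>0$ and $p$ is a proper divisor of $e$. In the Hecke case there is a field $F$ of characteristic $p$ with an element $\xi\neq0$ such that $e$ is the least positive integer with $1+\xi+\dots+\xi^{e-1}=0$, or $e=0$ if there is no such integer. The quantum Lucas theorem for Gaussian binomial coefficients, evaluated at $\xi$, gives
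\begin{equation}\label{ELucas}
\qb{t}{s}\neq0\iff s\preceq t\qquad(0\leq s\leq t\leq d).
\end{equation}

\subsection{Pairs of rows}
A {\em pair of rows} means two adjacent rows, in one component of a possibly skew diagram, which have a column in common. Number the columns so that the lower row occupies $[1,h]$ and the upper row occupies $[n,L-1]$. Then $1\leq n\leq h<L$, and we call $(n,h,L)$ the {\em type} of the pair. Rows $a,a+1$ of a partition $\mu$ have type $(1,\mu_{a+1},\mu_a+1)$.

The {\em Garnir nodes} of the pair are the nodes of the upper row in the columns $u\in[n,h]$, and we identify them with these integers. The {\em belt} of $u$ consists of the first $u$ nodes of the lower row and the last $L-u$ nodes of the upper row.

Let $u,u'\in[n,h]$. We say that $u$ {\em moves to} $u'$ if, for some $k$, either
\begin{enumerate}
\item[(R)] $u\leq u'$, $P_k\mid u$, and $(u,u']$ contains no multiple of $P_{k+1}$; or
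\item[(L)] $u'\leq u$, $P_k\mid L-u$, and $(L-u,L-u']$ contains no multiple of $P_{k+1}$.
\end{enumerate}
A set $U\subseteq[n,h]$ is {\em complete} if every element of $[n,h]$ can be reached from $U$ by a sequence of moves. Let $n^{(k)}$ be the least multiple of $P_k$ which is at least $n$, and let $h^{(k)}$ be the largest integer which is at most $h$ and congruent to $L$ modulo $P_k$.

\begin{Lemma}\label{LThree}
Let $K$ be maximal with $n^{(K)}\leq h^{(K)}$. Then the set $\{n^{(K)},n^{(K+1)},h^{(K+1)}\}\cap[n,h]$ is complete.
\end{Lemma}
\begin{proof}
By (R), $n^{(K)}$ moves to every column in $[n^{(K)},n^{(K+1)})$. The choice of $K$ gives
$h<h^{(K+1)}+P_{K+1}<n^{(K+1)}+P_{K+1}$,
so $n^{(K+1)}$ moves to every column in $[n^{(K+1)},h]$. Thus we reach $[n^{(K)},h]$, which contains $h^{(K)}$. Symmetrically, (L) leads from $h^{(K)}$ and $h^{(K+1)}$ to all of $[n,h^{(K)}]$.
\end{proof}

\subsection{Test sets}\label{SSTest}
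Now let $n=1$, and put $\rho_k=L\bmod P_k$. If $P_k\leq h^{(k)}$, define a set $B_k$ as follows. Start with the positive multiples $b$ of $P_k$ with $b+\rho_k\leq h$. If the digit $L_k$ is $0$, keep them all. If $L_k\neq0$, keep only those with $b\preceq L$, and also discard $h^{(k)}-\rho_k$ if this number is a place value greater than $P_k$.

\begin{Definition}\label{DTest}
The {\em test sets} of type $(1,h,L)$ are the non-empty intervals $[P_j,h^{(k)}]$, for $j,k\geq0$, and the sets $D_k=B_k+[0,\rho_k]$, for those $k$ with $P_k\leq h^{(k)}$.
\end{Definition}

Let $P=P_r$ be the largest place value not exceeding $h$, let $c=L\bmod P$, and set
\begin{equation}\label{EGamma}
\Gamma=\begin{cases}
\{P\}&\text{if $P+c\leq h$, and $c=0$ or $L_r\neq0$},\\
\{c,P_{r-1},P\}&\text{if $h<P+c$ and $c<P_{r-1}$},\\
\{c,P\}&\text{otherwise}.
\end{cases}
\end{equation}
Note that $c>0$, and hence $r>0$, except in the first case.

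\begin{Lemma}\label{LGamma}
The set $\Gamma$ is complete, and there are $|\Gamma|$ pairwise disjoint test intervals.
\end{Lemma}
\begin{proof}
By (R), $P$ moves to all of $[P,h]$, and this is a test interval. If $c>0$ then $c$ moves to all of $[1,c]$ by (L).

Suppose $P+c\leq h$. Then $P+c$ moves to all of $(c,P+c]$, and also to $[1,c]$ if $L_r\neq0$. If $L_r=0$ and $c>0$ then $h^{(r+1)}=c$, so $[1,c]$ is a second test interval.

Suppose $h<P+c$. Then $h^{(r)}=c$, so $[1,c]$ is a test interval. The column $P_{r-1}$ moves to all of $[P_{r-1},P)$, which finishes the proof if $c\geq P_{r-1}$. If $c<P_{r-1}$ then we reach $P_{r-1}+c$, which moves to all of $(c,P_{r-1}+c]$. In this case
\begin{equation}\label{EMiddle}
[P_{r-1},h^{(r-1)}]=[P_{r-1},P-P_{r-1}+c]
\end{equation}
is a third test interval, lying strictly between the other two.
\end{proof}

\section{KLR algebras and Garnir relations}\label{SKLR}

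\subsection{Universal Specht modules}
Let $\O$ be a non-zero commutative ring. We use the KLR algebra $R=R_\alpha(\O)$ of \cite[\S3.1]{KMR}, with generators $e(\bi)$, $y_r$ and $\psi_r$, where the $\bi$ are words of length $d$ in $\Z/e\Z$. A vector in $e(\bi)M$ is said to have {\em word} $\bi$, and $\bi$ is a {\em word of} $M$ if $e(\bi)M\neq0$. Degree shifts play no role below and are omitted.

Let $\Delta[s,t)$ be the rank one module with word $(s,s+1,\dots,t-1)$ on which all $y_r$ and $\psi_r$ vanish. Each row of a multipartition or skew multipartition $\mu$ gives such a module, through its residues. The permutation module $M^\mu$ is their induction product $\circ$, taken from top to bottom. It has a generator $m$, and a basis $m^\T=\psi^\T m$ indexed by the row-strict $\mu$-tableaux. Each Garnir node $A$ has a Garnir element $g^A\in R$ \cite[Definition~5.8]{KMR}, which is built from the $\psi_r$ that act within the belt of $A$. For a set $\A$ of Garnir nodes put
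$$
J^\mu_\A=\sum_{A\in\A}Rg^Am\subseteq M^\mu,
$$
and write $J^\mu$ for this module when $\A$ contains all Garnir nodes. The universal Specht module is $S^\mu=M^\mu/J^\mu$.

\begin{Theorem}[{\cite[Theorem 6.23, Corollary 6.24]{KMR}, \cite{Mu}}]\label{TBasis}
The images of the $m^\T$, for $\T$ standard, form an $\O$-basis of $S^\mu$. If $\mu$ is a multipartition and $\O$ is a field with an element $\xi$ as above, then $S^\mu$ is the graded Specht module of the cyclotomic Hecke algebra.
\end{Theorem}

\begin{Definition}
The set $\A$ is {\em defining} over $\O$ if $J^\mu_\A=J^\mu$. Equivalently, $S^\mu$ is presented by the highest weight relations \cite[Definition~5.9(i)--(iii)]{KMR} and the Garnir relations for $A\in\A$.
\end{Definition}

\begin{Lemma}\label{LReduce}
Let $\A$ be a set of Garnir nodes of $\mu$.
\begin{enumerate}
\item[(i)] $\A$ is defining over $\O$ if and only if it is defining over $\O/\mathfrak m$ for all maximal ideals $\mathfrak m$. Over a field the answer depends only on the characteristic.
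\item[(ii)] If the part of $\A$ in each pair of rows is defining for that pair, considered as a diagram on its own, then $\A$ is defining. The converse holds if every component of $\mu$ has at most two rows.
\item[(iii)] If $\mu$ is a multipartition and $\A$ is defining, then $\A$ contains a Garnir node of every pair of rows.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Since $S^\mu$ is free, the sequence $0\to J^\mu/J^\mu_\A\to M^\mu/J^\mu_\A\to S^\mu\to0$ splits over $\O$. So its first term is finitely generated and commutes with base change. Apply Nakayama's lemma.

(ii) The module $M^\mu$ is the induction product of the permutation modules of the rows above a pair, of the pair, and of the rows below it. The Garnir vectors of the pair come from the middle factor, which gives the first claim. In general $M^\mu/J^\mu_\A$ is the induction product of the corresponding modules for the components. Comparing dimensions over the residue fields gives the second claim.

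(iii) Otherwise $M^\mu/J^\mu_\A$ maps onto the Specht module of the multipartition obtained by cutting a component in two between the rows of the pair. This multipartition has more standard tableaux than $\mu$.
\end{proof}

\subsection{Garnir vectors}
Let $\O$ be a field, and consider a single pair of rows of type $(n,h,L)$. After a shift of all residues its permutation module is
$$
M=\Delta[n,L)\circ\Delta[0,h).
$$
Let $G_u=g^Am$, where $A$ is the Garnir node $u$. Put $J_U=\sum_{u\in U}RG_u$ and $J=J_{[n,h]}$. The entries in the belt of $u$ form an interval of $L$ {\em belt positions}, starting at $u-n+1$. Let $W_u$ be the span of the $m^\T$ for which $\T$ differs from the initial tableau only inside the belt. It is stable under all $e(\bi)$ and $y_r$, and under the $\psi_r$ with $r,r+1$ in the belt.

\begin{Lemma}\label{LBelt}
There is a homomorphism
$$
\gamma_u:\Delta[n,u)\circ\Delta[0,L)\circ\Delta[u,h)\longrightarrow M
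$$
taking the standard generator to $G_u$. Up to a scalar, $G_u$ is the only non-zero vector in $W_u$ which has the same word as $G_u$ and is killed by the $\psi_r$ in the belt.
\end{Lemma}
\begin{proof}
The vector $G_u$ has the word required by $\gamma_u$, and the generators acting outside the belt behave as required. The remaining assertions concern only the belt, so we may assume that the diagram is the partition $(L-1,u)$.

By \cite[Lemma~5.5, Theorem~5.11, Corollary~5.12]{KMR}, the word space of $W_u$ containing $G_u$ is a transitive permutation module for a symmetric group, possibly a trivial one. The Coxeter generators act as $1+\sigma$, where $\sigma$ is a product of $\psi_r$'s in the belt, and $G_u$ is the sum of the permuted basis. This gives $G_u\neq0$ and the uniqueness.

All but one of the tableaux indexing the basis of $W_u$ are standard. So $W_u\cap J$ is spanned by $G_u$, by Theorem~\ref{TBasis}. Now $y_rG_u$ and, for $r,r+1$ in the belt, $\psi_rG_u$ lie in $W_u\cap J$. The first has a different degree from $G_u$ and the second a different word, so both vanish.
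\end{proof}

\section{Tensor space}\label{STensor}
In this section and the next, $(e,p)$ is of Hecke type and we work over a field $F$ containing $\xi$. Let $H$ be the Hecke algebra of $\mathfrak S_d$, with generators $T_r$ satisfying $(T_r-\xi)(T_r+1)=0$.

\subsection{Garnir vectors in tensor space}
The algebra $H$ acts on the span of the monomials of length $d$ in non-commuting letters $\x_1,\x_2,\dots$. The generator $T_r$ acts in positions $r,r+1$ by
$$
\x_a\x_a\mapsto\xi\x_a\x_a,\qquad \x_a\x_b\mapsto\x_b\x_a,\qquad \x_b\x_a\mapsto\xi\x_a\x_b+(\xi-1)\x_b\x_a\qquad(a<b).
$$
For a composition $\lambda$, let $V^\lambda$ be the span of the monomials with $\lambda_a$ letters $\x_a$. It is generated by $\x_1^{\lambda_1}\x_2^{\lambda_2}\cdots$, and is induced from the character $T_r\mapsto\xi$ of the parabolic subalgebra of $\lambda$.

When only two letters are involved we call them $\x$ and $\y$, in this order. Let $\sigma(u,v)$ be the sum of all monomials with $u$ letters $\y$ and $v$ letters $\x$. For $0\leq u\leq\lambda_2$ and $0\leq v\leq\lambda_1$ put
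$$
G(u,v)=\x^{\lambda_1-v}\,\sigma(u,v)\,\y^{\lambda_2-u}\in V^{(\lambda_1,\lambda_2)}.
$$

\begin{Proposition}\label{PModel}
Let $\mu$ be a partition or a pair of rows, with row lengths $\lambda$. Then $M^\mu\cong V^\lambda$ as $H$-modules. If $A$ is the Garnir node $u$ of rows $a,a+1$, then $Rg^Am$ corresponds to the $H$-submodule generated by
$$
\x_1^{\lambda_1}\cdots\x_{a-1}^{\lambda_{a-1}}\;G(u,L-u)\;\x_{a+2}^{\lambda_{a+2}}\cdots,
$$
where $G(u,L-u)$ is written in the letters $\x_a,\x_{a+1}$.
\end{Proposition}
\begin{proof}
As $y_1$ is nilpotent on $M^\mu$, the action of $R$ factors through a cyclotomic quotient. By the isomorphism of \cite{BK}, $M^\mu$ is then a module, with the same submodules, for the affine Hecke algebra generated by $H$ and commuting elements $X_1,\dots,X_d$. We use the following features of this isomorphism, see \cite[\S6.4]{KMR}. The $e(\bi)$ and $y_r$ act as polynomials in the $X$'s. A vector $z$ of word $\bi$ killed by all $y_r$ satisfies $X_rz=\xi^{i_r}z$, or $X_rz=i_rz$ if $\xi=1$. On each word space $\psi_r=(T_r+Q_1)Q_2^{-1}$, for power series $Q_1,Q_2$ in $y_r,y_{r+1}$ with $Q_2$ invertible.

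For such a vector $z$ we have $Rz=Hz$. If also $\psi_rz=0$, then $T_r$ acts on $z$ by a scalar. When $i_{r+1}=i_r+1$ this scalar is $\xi$, by the quadratic relation together with $T_rX_rT_r=\xi X_{r+1}$, or with $T_rX_{r+1}=X_rT_r+1$ if $\xi=1$. Taking $z=m$ gives a surjection $V^\lambda\to M^\mu$, which is an isomorphism by dimensions.

By Lemma~\ref{LBelt} the same applies to $z=g^Am$. This vector is obtained from $m$ by acting with polynomials in the $X$'s and with the $T_r$ in the belt. So it is a combination of monomials which agree with $\x_1^{\lambda_1}\x_2^{\lambda_2}\cdots$ outside the belt. Since $T_rz=\xi z$ throughout the belt, all of these monomials have the same coefficient.
\end{proof}

For a pair of rows we may therefore take $M=V^{(L-n,h)}$, $G_u=G(u,L-u)$ and $J_U=\sum_{u\in U}HG_u$.

\subsection{Moves}
The following identities hold whenever their terms are defined.

\begin{Lemma}\label{LIdentities}
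In $V^{(\lambda_1,\lambda_2)}$ we have
\begin{align}
G(u,v)&=G(u,v-1)+\xi^{1-u}\,T_w\,G(u-1,v),\label{EPascal}\\
\textstyle\sum_{w'}T_{w'}\,G(u,v)&=\qb{u+j}{j}G(u+j,v),\label{ESumY}\\
\textstyle\sum_{w''}T_{w''}\,G(u,v)&=\qb{v+j}{j}G(u,v+j).\label{ESumX}
\end{align}
Here $w$ is a cycle of length $\ell(w)=u+v-1$. The elements $w'$ shuffle the $j$ positions following $\sigma(u,v)$ into it, and the elements $w''$ do the same with the $j$ preceding positions.
\end{Lemma}
\begin{proof}
When a $\y$ moves to the left, or an $\x$ to the right, each crossing just interchanges two letters, with a factor $\xi$ if they are equal. Hence moving a $\y$ across $\sigma(u-1,v)$ gives $\xi^{u-1}\y\,\sigma(u-1,v)$, and (\ref{EPascal}) follows from $\sigma(u,v)=\x\,\sigma(u,v-1)+\y\,\sigma(u-1,v)$. In (\ref{ESumY}), each monomial of $\sigma(u+j,v)$ arises once for every choice of $j$ of its letters $\y$ as the ones that moved. The resulting powers of $\xi$ add up to the Gaussian coefficient. The proof of (\ref{ESumX}) is symmetric.
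\end{proof}

Since $T_w$ is invertible, each of the three vectors in (\ref{EPascal}) lies in the submodule generated by the other two. By induction, $G(u+s,v-s)$ lies in the submodule generated by the $G(u+j,v)$ with $0\leq j\leq s$. So (\ref{ESumY}) gives
\begin{equation}\label{EMove}
G(u+s,v-s)\in HG(u,v)\qquad\text{if $\qb{u+j}{j}\neq0$ for $1\leq j\leq s$},
\end{equation}
and (\ref{ESumX}) gives the symmetric statement.

\begin{Corollary}\label{CMoves}
If $u$ moves to $u'$ then $G_{u'}\in HG_u$. Hence complete sets are defining.
\end{Corollary}
\begin{proof}
In case (R) we have $u\preceq u+j$ for $j\leq u'-u$, so (\ref{ELucas}) and (\ref{EMove}) apply. Case (L) is symmetric.
\end{proof}

\subsection{Caps}
For the rest of this section and in the next one, $n=1$. Primes indicate objects of type $(1,h-1,L-1)$. The {\em cap} $\kappa:M\to M'$ deletes the first two letters of a monomial, with coefficient $1$ if they are $\x\y$, $-1$ if they are $\y\x$, and $0$ otherwise. Then $\kappa T_1=-\kappa$ and $\kappa T_{r+2}=T_r\kappa$. Moreover,
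\begin{equation}\label{ECup}
(T_1-\xi)z=(\y\x-\xi\,\x\y)\,\kappa(z)\qquad(z\in M).
\end{equation}

\begin{Lemma}\label{LCap}
We have $\kappa(HG_u)=H'G'_{u-1}+H'G'_u$, where a term is omitted if its index is not in $[1,h-1]$.
\end{Lemma}
\begin{proof}
Put $v=L-u$. The vector $G_u=\x^{u-1}\sigma(u,v)\y^{h-u}$ consists of three blocks, and spans a module for the corresponding parabolic subalgebra. Let $w$ run over the minimal double coset representatives for this parabolic subgroup and $\mathfrak S_2\times\mathfrak S_{d-2}$. Then $\kappa(HG_u)=\sum_wH'\kappa(T_wG_u)$.

Each $w$ brings two letters to the front, taking them from the beginnings of the blocks. At every crossing the moving letter is a $\y$ or the letter passed is an $\x$, so only powers of $\xi$ appear. If both letters come from the same block then $\kappa(T_wG_u)=0$; for the middle block this is because $\x\y$ and $\y\x$ acquire the same coefficient. Otherwise $\kappa(T_wG_u)$ is a power of $\xi$ times
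$$
G'(u-1,v),\qquad G'(u,v-1)\qquad\text{or}\qquad G'(u,v),
$$
for the blocks $(1,2)$, $(2,3)$ and $(1,3)$ respectively. The first case occurs if $u>1$, the second if $u<h$, and the third if both hold. By (\ref{EPascal}) the third vector lies in the submodule generated by the other two.
\end{proof}

A linear map $f:J\to F$ is an {\em invariant functional} if $f(T_rz)=\xi f(z)$ for all $r$ and $z$. It is determined by the values $f_u=f(G_u)$, and its {\em support} is $\{u\in[1,h]\mid f_u\neq0\}$.

\begin{Proposition}\label{PCap}
A set $U\subseteq[1,h]$ is defining if and only if it meets $Z+[0,i]$ whenever $0\leq i<h$ and $Z$ is the support of a non-zero invariant functional of type $(1,h-i,L-i)$.
\end{Proposition}
\begin{proof}
Let $U_i$ be the set of $z\in[1,h-i]$ such that $U$ meets $[z,z+i]$. Then $(U_1)_i=U_{i+1}$, and Lemma~\ref{LCap} gives $\kappa(J_U)=J'_{U_1}$ and $\kappa(J)=J'$, where $J'=0$ if $h=1$. By induction on $h$, it suffices to show that $J_U=J$ if and only if $\kappa(J_U)=\kappa(J)$ and no non-zero invariant functional vanishes on $J_U$.

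One direction is clear. Conversely, if $\kappa(J_U)=\kappa(J)$ then (\ref{ECup}) gives $(T_1-\xi)J\subseteq J_U$. The $T_r$ are conjugate in $H$, so they all act as $\xi$ on $J/J_U$. Every linear functional on this quotient is therefore invariant.
\end{proof}

\section{Invariant functionals}\label{SFunc}

\subsection{Equations}
By (\ref{EPascal}), $J$ contains every $G(u,v)$ with $u+v\geq L$, and it is generated by the vectors $G(s,L-1)$ with $1\leq s\leq h$. For an invariant functional $f$ put $\varphi_s=f(G(s,L-1))$. From (\ref{EPascal}) we get
$$
f(G(u,v))=f(G(u,v-1))+\xi^vf(G(u-1,v))\qquad(u+v>L).
$$
The solution of this recursion is $f(G(s,v))=\sum_u\xi^{(s-u)(L-u)}\qb{s+v-L}{s-u}f_u$, by the $q$-Pascal rule. In particular $\varphi$ and $(f_u)$ determine each other, through
\begin{equation}\label{ETransition}
\varphi_s=\sum_{u=1}^s\xi^{(s-u)(L-u)}\qb{s-1}{u-1}f_u.
\end{equation}

\begin{Lemma}\label{LEquations}
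A sequence $\varphi_1,\dots,\varphi_h$ comes from an invariant functional if and only if
\begin{equation}\label{EEquations}
\qb{L-1+a+b}{b}\varphi_a=\qb{a+b}{b}\varphi_{a+b}\qquad(a,b\geq1,\ a+b\leq h).
\end{equation}
\end{Lemma}
\begin{proof}
Let $V_s=V^{(L-1+s,h-s)}$, with generator $m_s=\x^{L-1+s}\y^{h-s}$. There is a surjection $\bigoplus_{s=1}^hV_s\to J$ with $m_s\mapsto G(s,L-1)$. By (\ref{ESumY}) its kernel contains the elements
$$
\sigma(b,L-1+a)\,\y^{h-a-b}-\qb{a+b}{b}m_{a+b},
$$
whose first term lies in $V_a$. Let $\hat J$ be the quotient of $\bigoplus_sV_s$ by the submodule they generate, and filter $\hat J$ by the images of the $\bigoplus_{s\geq a}V_s$.

The first terms above generate the Garnir submodule of $V_a$. So the $a$th layer of $\hat J$ is a quotient of the Specht module of $(L-1+a,h-a)$, which has dimension $\binom d{h-a}-\binom d{h-a-1}$ by Theorem~\ref{TBasis}. Hence $\dim\hat J\leq\binom d{h-1}=\dim J$, and $\hat J\cong J$.

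Each $V_a$ has a unique invariant functional with $m_a\mapsto\varphi_a$. Its value on $\sigma(b,L-1+a)\y^{h-a-b}$ is the left side of (\ref{EEquations}), and the lemma follows.
\end{proof}

\subsection{Supports}
Put $\nu=\nu(L)$. The type $(1,h,L)$ is {\em pointed at} $P_j$ if $j>\nu$ and $P_j\leq h<P_j+P_\nu$. There is at most one such $j$. Define a family $\Sup(h,L)$ of subsets of $[1,h]$ as follows.
\begin{enumerate}
\item[(a)] If $h<P_\nu$, its only member is the set of multiples in $[1,h]$ of the largest place value $P\leq h$.
\item[(b)] If $h\geq P_\nu$, let $Z_0=\{z\in[1,h]\mid z\preceq L\}$. The members are $\{P_j\}$ and $Z_0\setminus\{P_j\}$ if the type is pointed at $P_j$. Otherwise the only member is $Z_0$.
\end{enumerate}

\begin{Proposition}\label{PSupports}
Every member of $\Sup(h,L)$ is the support of a non-zero invariant functional, and the support of every non-zero invariant functional contains a member of $\Sup(h,L)$.
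\end{Proposition}
\begin{proof}
We first bound the dimension of the space of solutions of (\ref{EEquations}), using (\ref{ELucas}) throughout.

If $s$ is not a place value, the equation with $b=P_{\nu(s)}$ and $a=s-b$ expresses $\varphi_s$ in terms of $\varphi_a$. So $\varphi$ is determined by its values at the place values.

If $k<\nu$ and $P_{k+1}\leq h$, take $a=P_k$ and $b=P_{k+1}-P_k$. The right coefficient vanishes. The left one does not, since $L-1+a+b\equiv-1\pmod{P_{k+1}}$. Hence $\varphi_{P_k}=0$.

If $j>\nu$ and $s=P_j+P_\nu\leq h$, the equation with $(a,b)=(P_\nu,P_j)$ expresses $\varphi_s$ in terms of $\varphi_{P_\nu}$. The equation with $(a,b)=(P_j,P_\nu)$ expresses $\varphi_{P_j}$ in terms of $\varphi_s$, because the $\nu$th digit of $L-1+s$ is $L_\nu\neq0$.

Thus the dimension is at most $2$ in the pointed case and at most $1$ otherwise. It remains to construct enough functionals.

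In case (b), the invariant functional on $M$ with $m\mapsto1$ restricts to a functional with $f_u=\qb Lu$. Its support is $Z_0$, which contains $P_\nu$. Suppose that the type is pointed at $P_j$, and let $f_u=\delta_{u,P_j}$. As $h<2P_j$, formula (\ref{ETransition}) gives $\varphi_s=\delta_{s,P_j}$. This solves (\ref{EEquations}). Indeed, if $a+b=P_j$ then the right coefficient vanishes. If $a=P_j$ then $b<P_\nu$ and $L-1+a+b\equiv b-1\pmod{P_\nu}$, so the left coefficient vanishes. Linear combinations of these two functionals have the stated supports.

In case (a), replace $\xi$ by an indeterminate $t$ and write $[u]_t=1+t+\dots+t^{u-1}$. The values $f_u=\qb Lu_t$ come from an invariant functional over $F(t)$, so through (\ref{ETransition}) they solve (\ref{EEquations}). So do their quotients by $\qb LP_t$, which are
$$
\frac{[P]_t}{[u]_t}\cdot\qb{L-1}{u-1}_t\Big/\qb{L-1}{P-1}_t.
$$
The two Gaussian coefficients are non-zero at $t=\xi$, because $h<P_\nu$. The order of vanishing of $[u]_t$ at $\xi$ is a strictly increasing function of $\nu(u)$. Hence the displayed expression is regular at $\xi$, and is non-zero there exactly when $P\mid u$. Specializing gives the required functional.
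\end{proof}

\subsection{Comparison with the test sets}
Call $Z+[0,i]$ a {\em cone} if $0\leq i<h$ and $Z\in\Sup(h-i,L-i)$. By Propositions~\ref{PCap} and~\ref{PSupports}, $U$ is defining if and only if it meets every cone.

\begin{Lemma}\label{LCones}
Every test interval $[P_j,h^{(k)}]$ is a cone, with $Z=\{P_j\}$. Every $D_k$ contains a cone. Every cone contains a test set.
\end{Lemma}
\begin{proof}
Write $h'=h-i$, $L'=L-i$ and $\nu'=\nu(L')$.

Given a test interval, take $i=h^{(k)}-P_j$ and $l=\nu(L-h^{(k)})\geq k$. Then $L'=(L-h^{(k)})+P_j$ and $P_j\leq h'<P_j+P_l$. If $l<j$, the type $(1,h',L')$ is pointed at $P_j$. If $l=j$, then $P_j\mid L'$ and $h'<2P_j$, so $\{P_j\}$ is the only member of $\Sup(h',L')$. If $l>j$, then $\nu'=j$ and $P_j\in Z_0\subseteq\{P_j,P_l\}$, and the type is pointed at $P_l$ if $P_l\in Z_0$. In each case $\{P_j\}\in\Sup(h',L')$.

Given $D_k$, take $i=\rho_k$. If $L_k\neq0$, then $\nu'=k$ and $B_k\in\Sup(h',L')$. If $L_k=0$, the members of $\Sup(h',L')$ consist of multiples of $P_k$, so they are contained in $B_k$.

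Now let $C=Z+[0,i]$ be a cone. In case (a) write $P=P_j$, so that $i\equiv L\pmod{P_{j+1}}$. If $i<P_j$ then $C=D_j$, and otherwise $C=[P_j,h^{(j)}]$. If the type is pointed at $P_j$ and $Z=\{P_j\}$, then $C=[P_j,h^{(\nu')}]$.

It remains to treat $Z=Z_0$, or $Z=Z_0\setminus\{P_j\}$ in the pointed case. In the latter case $Z=Z_0\cap[1,P_j)$. If $i<P_{\nu'}$ then $C=D_{\nu'}$, so assume that $i\geq P_{\nu'}$. Let $k>\nu'$ be minimal with $\lfloor L/P_k\rfloor=\lfloor L'/P_k\rfloor$. Put
$$
\rho'=L'\bmod P_k=\rho_k-i,\qquad E=\{w\geq0\mid w\preceq\rho'\}.
$$
Two consecutive elements of $E$ differ by $P_t-(L'\bmod P_t)$ for some $t<k$. This is at most $i$, since $\lfloor L/P_t\rfloor>\lfloor L'/P_t\rfloor$. Hence $E+[0,i]=[0,\rho_k]$. Also $C\supseteq[P_{\nu'},z+i]$, where $z$ is the largest element of $Z$ below $P_k$.

Let $t$ be minimal with $z_t<L'_t$, so that $z\equiv L'\pmod{P_t}$. If $h'<z+P_t$, then $z+i=h^{(t)}$ and $C$ contains the test interval $[P_{\nu'},h^{(t)}]$.

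Otherwise $z+P_t\in Z_0$. This number is not a place value, so it lies in $Z$, and the maximality of $z$ forces $t\geq k$. Therefore $z=\rho'$, $L_t\neq0$, $\rho_t=\rho_k$ and $P_t+\rho_t\leq h$, so $D_t$ is defined. For $b\in B_t$ we have $b+E\subseteq Z_0$. In the pointed case $P_j\notin b+E$, since otherwise $b=P_j$ and $h'\geq b+\rho'\geq P_j+P_{\nu'}$. Thus $C\supseteq B_t+E+[0,i]=D_t$.
\end{proof}

\begin{Corollary}\label{CHecke}
If $(e,p)$ is of Hecke type and $n=1$, then $U$ is defining over $F$ if and only if it meets every test set.
\end{Corollary}

\section{Subdivision}\label{SSub}
In this section $F$ has characteristic $p$ and $p$ is a proper divisor of $e$. Then $e\geq4$, and $(e+1,p)$ is of Hecke type. Bars indicate objects defined using $e+1$ in place of $e$.

\subsection{The subdivision functor}
Write $i=e-1$ and $i'=e$, regarded as residues modulo $e+1$. Given a word $\bi$ in the letters $0,\dots,e-1$, let $\bar\bi$ be obtained by replacing each letter $i$ by the two letters $i\,i'$. Call words of the form $\bar\bi$ {\em good}, and let $\varepsilon=\sum_{\bi}e(\bar\bi)\in\bar R$. A word is {\em bad} if some initial segment has more letters $i'$ than letters $i$.

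We use the following part of \cite[Theorem~2.12]{Mak}; see also \cite[\S4]{Q2}. There is an algebra homomorphism
$$
R\longrightarrow\varepsilon\bar R\varepsilon\Big/\sum_{\bj\text{ bad}}\varepsilon\bar Re(\bj)\bar R\varepsilon
$$
which doubles the strands of residue $i$. It takes $e(\bi)$ to $e(\bar\bi)$ and, up to sign, takes a dot to a dot on the corresponding strand, and a crossing to the product of the one, two or four crossings which interchanges the corresponding single or doubled strands. (Changing the orientation of the quiver only changes signs.) So $Y\mapsto\varepsilon Y$ is an exact functor from $\bar R$-modules without bad words to $R$-modules.

For an integer $t\geq0$ put $\bar t=t+\lfloor t/e\rfloor$. The digits of $\bar t$ for $(e+1,p)$ are the digits of $t$ for $(e,p)$. Subdividing the word of $\Delta[s,t)$ gives the word of $\bar\Delta[\bar s,\bar t)$. Let $\bar M$ be the permutation module of type $(\bar n,\bar h,\bar L)$.

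\begin{Lemma}\label{LFaithful}
If $Y$ is a non-zero subquotient of $\bar M$ then $\varepsilon Y\neq0$.
\end{Lemma}
\begin{proof}
By \cite[\S2.5]{KL}, the set of words of $Y$ is closed under interchanging neighbouring letters that are distinct and not joined in the quiver. Also, if $j$ and $k$ are joined, then $\cdots jkj\cdots$ is a word of $Y$ if and only if at least one of $\cdots jjk\cdots$ and $\cdots kjj\cdots$ is.

Choose a word of $Y$ with a good initial segment $\bj$ that is as long as possible, and suppose that $\bj$ is not the whole word. The word is a shuffle of the two rows, and after $\bj$ neither row has stopped between an $i$ and an $i'$. By maximality the word continues as $\bj\,i\,j$ with $j\neq i'$, so $j$ comes from the other row.

If $j\neq i,i-1$, then $Y$ has a word beginning with $\bj\,j$. If $j=i$, the next letter is $i'$, and $Y$ has a word beginning with $\bj\,i\,i'\,i$. If $j=i-1$, the next letter is $i'$ or $i$. In the first case $Y$ has a word beginning with $\bj\,i\,i'$. In the second it has a word beginning with $\bj\,(i-1)$, because no word of $\bar M$ begins with $\bj\,i\,i\,(i-1)$. Each case contradicts the maximality of $\bj$.
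\end{proof}

\subsection{Defining sets}
For $U\subseteq[n,h]$ put $\bar U=\{\bar u\mid u\in U\}$.

\begin{Proposition}\label{PSub}
The set $U$ is defining for $M$ if and only if $\bar U$ is defining for $\bar M$.
\end{Proposition}
\begin{proof}
Let $N$ be an induction product of modules $\Delta[s,t)$, and let $\bar N$ be the product of the $\bar\Delta[\bar s,\bar t)$. Then $\bar N$ has no bad words. Its generator satisfies the relations of the generator of $N$, which gives a homomorphism $N\to\varepsilon\bar N$. This takes the basis vector of a shuffle to $\pm1$ times the basis vector of the subdivided shuffle, plus terms that are lower in the Bruhat order. Reading from the left, one sees that in a shuffle with a good word each $i$ is followed by the $i'$ of its own segment. So the subdivided shuffles index a basis of $\varepsilon\bar N$, and $N\cong\varepsilon\bar N$.

In particular $M\cong\varepsilon\bar M$, and by the same argument $W_u$ corresponds to $\varepsilon\bar W_{\bar u}$. By the uniqueness in Lemma~\ref{LBelt}, $\bar G_{\bar u}$ corresponds to a non-zero multiple of $G_u$. Applying $\varepsilon$ to the map $\bar\gamma_{\bar u}$ now gives $\varepsilon\bar R\bar G_{\bar u}=RG_u$. Hence $\varepsilon\bar J_{\bar U}=J_U$ for all $U$.

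A column in $[\bar n,\bar h]$ which is not of the form $\bar u$ has lowest digit $e$, and the preceding column moves to it. So the $\bar G_{\bar u}$ generate $\bar J$ by Corollary~\ref{CMoves}. Thus $\varepsilon(\bar J/\bar J_{\bar U})=J/J_U$, and Lemma~\ref{LFaithful} completes the proof.
\end{proof}

\begin{Corollary}\label{CAll}
For every $e$ and every field, complete sets are defining. If $n=1$, a set is defining if and only if it meets every test set.
\end{Corollary}
\begin{proof}
In the Hecke case this is Corollaries~\ref{CMoves} and~\ref{CHecke}, with Lemma~\ref{LReduce}(i). Otherwise, note that $t\mapsto\bar t$ preserves order and digits. Its image contains every non-negative integer that is congruent to $0$ or $\bar L$ modulo $e+1$. It follows that if $u$ moves to $u'$ then $\bar u$ moves to $\bar u'$. The columns outside the image are reached as in the last proof, so $\bar U$ is complete if $U$ is. It also follows that the test sets of the two types are indexed by the same $j$ and $k$, and that $u$ lies in a test set exactly when $\bar u$ lies in the corresponding one. Now apply Proposition~\ref{PSub}.
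\end{proof}

\section{The main theorems}\label{SMain}
We return to an arbitrary $e$ and an arbitrary non-zero commutative ring $\O$. The {\em residue characteristics} of $\O$ are the characteristics of the fields $\O/\mathfrak m$.

\subsection{Three relations for each pair of rows}

\begin{Theorem}\label{TThree}
Let $\O$ be a field, or any ring with a single residue characteristic $p$, and let $\mu$ be a multipartition or a skew multipartition. For each pair of rows, take the at most three Garnir nodes in Lemma~\ref{LThree}. When $n=1$ one may take the set $\Gamma$ of {\rm(\ref{EGamma})} instead. Then $S^\mu$ is presented by the highest weight relations and the Garnir relations at these nodes.
\end{Theorem}
\begin{proof}
The chosen sets are complete by Lemmas~\ref{LThree} and~\ref{LGamma}. Apply Corollary~\ref{CAll} and Lemma~\ref{LReduce}(i),(ii).
\end{proof}

\subsection{All defining sets for two rows}

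\begin{Theorem}\label{TCriterion}
Let $\mu$ be a multipartition and $\A$ a set of Garnir nodes. Suppose that, for every pair of rows and every residue characteristic $p$ of $\O$, the set $\A$ meets every test set of Definition~\ref{DTest}. Then $\A$ is defining over $\O$. If every component of $\mu$ has at most two rows, this condition is also necessary.

In particular, over a field the least size of a defining set for a two-row partition is $|\Gamma|$.
\end{Theorem}
\begin{proof}
Combine Corollary~\ref{CAll} with Lemma~\ref{LReduce}(i),(ii). The last statement then follows from Lemma~\ref{LGamma}.
\end{proof}

For example, if $e=p=2$ and $\mu=(4,4)$, the defining sets are those which contain $1$, $4$ and at least one of $2$ and $3$. So three relations can be necessary. If $e=p=3$ and $\mu=(21,21)$, then $\{9\}$ and $\{3,11\}$ are both minimal defining sets.

\begin{Corollary}\label{CIntegers}
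Let $e>0$. For every multipartition and every ring $\O$, the Garnir nodes in column $1$ and in the columns $ep^k$, with $p$ prime and $k\geq0$, form a defining set. For each $h$ there is a partition $(L-1,h)$ for which every defining set over $\Z$ has at least $\pi(h/e)$ elements, where $\pi$ is the prime counting function. Hence, over $\Z$, the number of relations needed in the worst case for two rows with second row of length $h$ is asymptotic to $\pi(h/e)$.
\end{Corollary}
\begin{proof}
For every $p$ the place values form a complete set, by (R). This proves the first claim, and the number of such columns in $[1,h]$ is $\pi(h/e)+O(\sqrt h)$.

For each prime $p\leq h/e$, let $Q_p$ be the largest number of the form $ep^k$ not exceeding $h$. These numbers are distinct. By the Chinese remainder theorem there is a multiple $L>h$ of $e$ with $L\equiv Q_p\pmod{pQ_p}$ for all these $p$. Then $\{Q_p\}$ is a test interval in characteristic $p$.
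\end{proof}

\begin{Remark}
A presentation over $R$ remains valid over the cyclotomic quotient, and so over the cyclotomic Hecke algebra. The sign isomorphism exchanges row and column Garnir elements up to sign, see the proof of \cite[Theorem~8.5]{KMR}, so our results also hold for column Specht modules. The lower bounds refer to presentations over $R$, as in the definition of the universal Specht module.
\end{Remark}

\section{Partitions with many rows}\label{SMany}
In this section $(e,p)$ is of Hecke type, $\mu$ is a partition with $g\geq2$ non-zero parts, and $\mu_{g+1}=0$. We identify $M^\mu$ with $V^\mu$ by Proposition~\ref{PModel}, and write $(a,u)$ for the Garnir node in row $a$ and column $u$.

A {\em placement} for rows $a,a+1$ is a choice of positions for all letters other than $\x_a,\x_{a+1}$. It gives a linear embedding of $V^{(\mu_a,\mu_{a+1})}$ into $V^\mu$.

\begin{Lemma}\label{LPlacement}
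The submodule of $V^\mu$ generated by the Garnir vectors at $(a,u)$, for $u\in U$, is the sum over all placements of the images of $J_U\subseteq V^{(\mu_a,\mu_{a+1})}$.
\end{Lemma}
\begin{proof}
Merge the parts $\mu_a$ and $\mu_{a+1}$. The corresponding parabolic subalgebra generates $\x_1^{\mu_1}\cdots J_U\cdots\x_g^{\mu_g}$ from these vectors. For a minimal left coset representative $w$, the element $T_w$ acts on this space by place permutation, since each of its crossings meets two letters in increasing order.
\end{proof}

\subsection{Relations implied by a third row}

\begin{Lemma}\label{LThirdRow}
Suppose that $e\leq\mu_{a+1}\leq2e-2$ and $\mu_{a+2}>\mu_{a+1}-e$. Then the Garnir relation at $(a,e)$ follows from those at $(a,1)$ and $(a+1,1)$.
\end{Lemma}
\begin{proof}
Only three rows matter. Call their lengths $l,h,k$ and their letters $\x,\y,\z$, and put $i=h-e$. Then $i+1<e$ and $i<k$. Let $N$ be the submodule generated by the two given Garnir vectors. We write $\sigma_{\x\y}$ and $\sigma_{\y\z}$ to show which letters are used.

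For the first two rows, $G_1=G(1,l)$ generates $G(s,l)$ for all $s<e$, by (\ref{ESumY}). By (\ref{EPascal}) it therefore suffices to show that $\sigma_{\x\y}(e,l)\,\y^i\z^k\in N$. By (\ref{EMove}) in $V^{(i,k)}$, with $u=1$ and $v=s=i$, the vector $\sigma_{\y\z}(1,i)\,\z^{k-1}$ generates $\y^i\z^k$. So it suffices to show that $\sigma_{\x\y}(e,l)\,\sigma_{\y\z}(1,i)\,\z^{k-1}\in N$.

Let $\Omega$ be the sum of all monomials with $l$ letters $\x$, $h$ letters $\y$ and one $\z$ which have no $\x$ in their last $i+1$ positions. Let $\Omega'$ be the sum of all monomials with $l$ letters $\x$, $e-1$ letters $\y$ and one $\z$. According to the position of $\z$,
$$
\Omega=\sigma_{\x\y}(e,l)\,\sigma_{\y\z}(1,i)+\Omega'\,\y^{i+1}.
$$
Now $\Omega\,\z^{k-1}$ is a sum, over certain placements of the letters $\x$, of the Garnir vector $\sigma_{\y\z}(1,h)\,\z^{k-1}$. Similarly $\Omega'\,\y^{i+1}\z^{k-1}$ is a sum, over certain placements of the letters $\z$, of $G(e-1,l)$. Both lie in $N$ by Lemma~\ref{LPlacement}.
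\end{proof}

For $e=2$ the node $(1,2)$ lies in every defining set for $(2,2)$, but by Lemma~\ref{LThirdRow} it can be omitted for $(2,2,1)$. So the condition in Theorem~\ref{TCriterion} is not necessary in general.

\subsection{Relations that remain necessary}

\begin{Lemma}\label{LPersist}
Let $C=Z+[0,i]$ be a cone for rows $a,a+1$. Suppose that replacing $(\mu_a,\mu_{a+1})$ by $(\mu_a+\mu_{a+1}-i,\,i)$ turns $\mu$ into a partition $\lambda$. Then every defining set for $\mu$ contains a node $(a,u)$ with $u\in C$.
\end{Lemma}
\begin{proof}
Let $U=[1,\mu_{a+1}]\setminus C$. Take an invariant functional with support $Z$, and extend it arbitrarily to a linear functional $f$ on $V^{(\mu_a-i,\mu_{a+1}-i)}$. By Lemma~\ref{LCap}, $f\kappa^i$ vanishes on $J_U$ but not on $J$.

Cut $[1,d]$ into consecutive blocks whose sizes are the column lengths of $\lambda$. The first $i$ blocks have size greater than $a$. The next $\mu_a+\mu_{a+1}-2i$ blocks have size $a$, and we call them {\em special}. Say that a monomial is {\em admissible} if every non-special block of size $r$ contains $\x_1,\dots,\x_r$, and every special block contains $\x_1,\dots,\x_{a-1}$ and one of $\x_a,\x_{a+1}$. These last letters, read in order, form a monomial $w$. Define a functional $\Phi$ on $V^\mu$ as follows. On an admissible monomial it is $f(w)$ times $(-1)$ to the number of inversions within blocks. On other monomials it is zero.

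Restricted to a placement for rows $a,a+1$, the functional $\Phi$ is $0$ or $\pm f\kappa^i$, and the second possibility occurs. By Lemma~\ref{LPlacement}, $\Phi$ vanishes on the submodule generated by the Garnir vectors at $(a,u)$, for $u\in U$, but not on $J^\mu$.

Now fix a placement for rows $b,b+1$, where $b\neq a$. It determines $w$. The restriction of $\Phi$ is then a scalar multiple of a tensor product of $\mu_{b+1}$ caps, on pairs of neighbouring positions, and of copies of the functional $\x^*$ that extracts the coefficient of the first letter. A direct calculation on $\x\x\y$, $\x\y\x$ and $\y\x\x$ gives
$$
(\kappa\otimes\x^*)\,T_2T_1=\xi\,(\x^*\otimes\kappa).
$$
So, after composing with an invertible element of the Hecke algebra, the restriction factors through $\kappa^{\mu_{b+1}}$. By Lemma~\ref{LCap} it vanishes on the Garnir submodule of $V^{(\mu_b,\mu_{b+1})}$. Thus $\Phi$ also vanishes on the submodules generated by the Garnir vectors in all rows $b\neq a$.
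\end{proof}

\subsection{The number of relations}
Let $N(\mu)$ be the least size of a defining set for $\mu$ over a field of characteristic $p$.

\begin{Theorem}\label{TManyRows}
Let $(e,p)$ be of Hecke type, and let $\mu$ be a partition with $g\geq2$ rows. Then
$$
g-1\leq N(\mu)\leq\begin{cases}
g-1&\text{if $e=0$},\\
g&\text{if $e>0$ and $p=0$},\\
3(g-1)&\text{if $e>0$ and $p>0$}.
\end{cases}
$$
For every $e$, $p$ and $g$ the upper bound is attained. If $e>0$ and $p=0$, then $N(\mu)=g-1$ unless some $a\geq1$ satisfies
\begin{equation}\label{EExceptional}
\mu_{a+2}+e\leq\mu_{a+1}<e+\big((\mu_a+1)\bmod e\big).
\end{equation}
\end{Theorem}
\begin{proof}
The lower bound is Lemma~\ref{LReduce}(iii). The first and third upper bounds follow from Theorem~\ref{TThree}, since $\Gamma=\{1\}$ when $e=0$.

Let $e>0$ and $p=0$. Call $a$ {\em critical} if $e\leq\mu_{a+1}<e+((\mu_a+1)\bmod e)$. If $a$ is not critical then $|\Gamma|=1$ for rows $a,a+1$. If $a$ is critical then $\mu_{a+1}\leq2e-2$ and $\{1,e\}$ is complete. Start with the defining set formed from these sets, and consider a critical $a$ for which (\ref{EExceptional}) fails. Then $\mu_{a+2}>\mu_{a+1}-e$. Moreover, the relation at $(a+1,1)$ is either in our set or follows from the single relation chosen in row $a+1$. By Lemma~\ref{LThirdRow}, we may delete $(a,e)$ for all such $a$ at once. At most one $a$ satisfies (\ref{EExceptional}), because row $a+1$ must then be the last row of length at least $e$. This proves the second upper bound and the final statement.

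To attain the bound $g$, take $\mu_a=2^{g-a}e$. For the last two rows, $\{1\}$ and $\{e\}$ are test intervals, and hence cones with $i=0$. Lemma~\ref{LPersist} applies to both, so this pair of rows needs two nodes. Every other pair needs one.

To attain the bound $3(g-1)$, take
$$
\mu_a=P_2+P_4+\dots+P_{2(g-a+1)}\qquad(1\leq a\leq g).
$$
For rows $a,a+1$, in the notation of (\ref{EGamma}), we have $P=P_{2(g-a)}$, $c=\mu_{a+2}+1<P_{r-1}$ and $h=P+c-1$. So $[1,c]$, (\ref{EMiddle}) and $[P,h]$ are three disjoint test intervals. By Lemma~\ref{LCones} each is a cone with $i\geq c-1=\mu_{a+2}$. Since also $\mu_{a-1}\geq\mu_a+\mu_{a+1}$ for $a>1$, Lemma~\ref{LPersist} applies to all three.
\end{proof}

For example, for symmetric groups in characteristic $2$ the partitions $(20,4)$, $(84,20,4)$, $(340,84,20,4)$, \dots\ need exactly three Garnir relations for each pair of rows.

\end{document}
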